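\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{mainthm}[thm]{Main Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{lem}[thm]{Lemma}

\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\sgn}{sgn}
\newcommand{\RHom}{\mathbf{R}\!\Hom}
\newcommand{\D}{D^b}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\mo}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}
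\title{Moduli of semistable sheaves on $\PP^2$ as moduli of modules:\\ a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}
Let $X$ be a smooth projective surface which is derived equivalent,
through an exceptional collection, to a finite dimensional algebra.
We compare Gieseker stability of sheaves on $X$ with King stability of
modules over this algebra. For three exceptional collections on $\PP^2$,
Ohkawa \cite{O} used Bridgeland stability conditions to prove that the
two notions give isomorphic moduli spaces. We give a short direct proof,
which treats the three collections at once. It rests on one observation:
if a complex corresponds to a module, then its truncation at a suitable
subsheaf of a cohomology sheaf corresponds to a submodule
(Lemma~\ref{cut}).

\subsection{Semistable sheaves and semistable modules}\label{setup}
Fix an ample divisor $H$ on $X$ and a full strong exceptional collection
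$(E_0,\dots,E_l)$ of vector bundles. Put $\E:=\bigoplus_iE_i$ and
$B_\E:=\End(\E)$. The functor
$$\Phi_\E:=\RHom(\E,\ \cdot\ )\colon\D(X)\to\D(B_\E)$$
is an equivalence \cite{Bo}. Let $\varphi_\E\colon K(X)\cong K(B_\E)$ be
the resulting isomorphism of Grothendieck groups.

Fix $\alpha\in K(X)$ of rank $r>0$. Writing
$P_\beta(t)=\chi(\beta\otimes\mo_X(tH))$ for the Hilbert polynomial, we
define an additive function
$$\Theta\colon K(X)\to\Q[t],\qquad
\Theta(\beta):=rP_\beta-\rk(\beta)P_\alpha .$$
Polynomials are ordered by their values at $t\gg0$. For an integer $m$,
let $\theta^{(m)}(\beta)$ be the value of $\Theta(\beta)$ at $t=m$. Then
$\theta^{(m)}$ lies in the space $\alpha^\perp$ of additive functions
$K(X)\to\R$ vanishing on $\alpha$. Consider the following condition.
\begin{equation}\tag{$*$}
\begin{aligned}
&\Theta(Q)>0\ \text{ for every nonzero quotient sheaf $Q$ of $\E$, and}\\
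&\Theta(I)<0\ \text{ for every nonzero subsheaf $I$ of $\E\otimes\omega_X$.}
\end{aligned}
\end{equation}
We write $M_X(\ch(\alpha),H)$ for the moduli space of Gieseker semistable
sheaves, and $M_{B_\E}(\gamma,\eta)$ for that of $\eta$-semistable modules
of class $\gamma$ (see \S~\ref{functors}).

\begin{thm}\label{general}
Assume $(*)$. For all sufficiently large $m$, the assignment
$E\mapsto\Phi_\E(E[1])$ defines an isomorphism of schemes
$$M_X(\ch(\alpha),H)\cong
M_{B_\E}\bigl(-\varphi_\E(\alpha),\ \theta^{(m)}\circ\varphi_\E^{-1}\bigr),$$
under which the stable loci correspond.
\end{thm}

We prove this in \S~\ref{comparison}.

\subsection{Application to the projective plane}
Let $X=\PP^2$ and let $H$ be a line. Twists of Beilinson's two collections
\cite{Be} give the bundles
\begin{gather*}
\E_1=\mo(2)\oplus\Omega^1(4)\oplus\mo(3),\qquad
\E'_1=\mo(1)\oplus\mo(2)\oplus\mo(3),\\
\E_0=\mo(1)\oplus\Omega^1(3)\oplus\mo(2).
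\end{gather*}
We keep the notation of \cite{O}. Thus $B=\End(\E_1)\cong\End(\E_0)$ and
$B'=\End(\E'_1)$. The three equivalences are $\Phi_1,\Phi'_1,\Phi_0$, and
they induce $\varphi_1,\varphi'_1,\varphi_0$ on Grothendieck groups. A
function $\theta\in\alpha^\perp$ gives weights
$\theta_k=\theta\circ\varphi_k^{-1}$ and
$\theta'_1=\theta\circ(\varphi'_1)^{-1}$.

\begin{mainthm}[{\cite[Main Theorem~1.3]{O}}]\label{main}
Let $\alpha\in K(\PP^2)$ satisfy $c_1(\alpha)=sH$, $0<s\le\rk(\alpha)$ and
$\ch_2(\alpha)<\frac12$. There is a $\theta\in\alpha^\perp$ for which the
three maps
\begin{align*}
\mathrm{(i)}\quad&M_{\PP^2}(\ch(\alpha),H)\to M_B(-\varphi_1(\alpha),\theta_1),
&E&\mapsto\Phi_1(E[1]),\\
\mathrm{(ii)}\quad&M_{\PP^2}(\ch(\alpha),H)\to M_{B'}(-\varphi'_1(\alpha),\theta'_1),
&E&\mapsto\Phi'_1(E[1]),\\
\mathrm{(iii)}\quad&M_{\PP^2}(\ch(\alpha),H)\to M_B(-\varphi_0(\alpha),\theta_0),
&E&\mapsto\Phi_0(E[1])
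\end{align*}
are well-defined isomorphisms identifying the stable loci. One may take
$\theta=\theta^{(m)}$ for any sufficiently large $m$.
\end{mainthm}

It is deduced from Theorem~\ref{general} in \S~\ref{plane}, by computing
the signs of $\Theta(\mo)$ and $\Theta(\mo(1))$.

\subsection{Earlier proofs}
Statement (ii) goes back to Dr\'ezet and Le Potier. In \cite{DP} they show
that semistable Kronecker complexes
$\mo(-1)^a\to\Omega^1(1)^b\to\mo^c$ are the monads of normalized semistable
sheaves, and \cite{P} interprets this by geometric invariant theory. Their
method is extended to noncommutative planes in \cite{NS}.

Ohkawa proves (i) by constructing Bridgeland stability conditions which are
both geometric and algebraic; see also \cite{ABCH} for this approach. It
needs the Bogomolov inequality, a criterion for a stability condition to be
geometric, and estimates comparing Bridgeland and Gieseker stability. He
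obtains (ii) and (iii) by a further computation with quiver
representations.

The closest work to ours is Maiorana's \cite{M}. He avoids Bridgeland
stability by comparing two hearts in $\D(X)$ under one polynomial weight.
This gives a theorem of the same kind as Theorem~\ref{general} for
``monad-friendly'' collections, which he applies to both Beilinson
collections and to $\PP^1\times\PP^1$. His second heart is handled as a
category of explicit Kronecker complexes, and checking his hypotheses
involves the subcomplexes of the complex representing a skyscraper sheaf.

Several ingredients below are borrowed. The weight $\Theta$, its use on two
hearts, and its replacement by a numerical weight come from
\cite{DP,P,M}. The implication from sheaves to modules in
Theorem~\ref{compare} is the customary long exact sequence argument. The
passage to families in \S~\ref{families} follows the method of
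\cite[Proposition~4.4]{O}. Truncation at a subobject of a cohomology object
is familiar from tilting at a torsion pair \cite{HRS}.

The simplification lies in Lemmas~\ref{improve} and~\ref{cut}, which we have
not seen used for this purpose. They show that a semistable module comes
from a semistable sheaf, using only Serre duality, the noetherian property
and the vanishing of cohomology above degree two. We need no Bridgeland
stability, Bogomolov inequality or Harder--Narasimhan filtration. Nor do we
need monads, the stability of skyscraper sheaves, or a presentation of
$B_\E$ by a quiver with relations.

\medskip
\noindent\textbf{Convention}

\smallskip\noindent
Schemes are of finite type over $\C$, sheaves are coherent, and modules are
finitely generated right modules. The symbols $\D$ and $D^-$ stand for their
bounded and bounded above derived categories. The cohomology sheaves of a
complex $C$ are $\HH^i(C)$, and $\Hom^i(A,C):=\Hom(A,C[i])$. An assertion
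containing ``(semi)stable'' is made once for semistable objects and once for
stable objects.

\section{Generalities on moduli of sheaves and modules}
This section contains standard material. It reduces an isomorphism of moduli
spaces to a statement about single objects. We keep the notation of
\S~\ref{setup} and abbreviate $\Phi=\Phi_\E$, $\varphi=\varphi_\E$.

\subsection{Moduli functors}\label{functors}
The classes $[E_j]$ generate $K(X)$, and the matrix $(\chi(E_i,E_j))$ is
unitriangular. So a class $\beta$ is determined by the integers
$\chi(E_i,\beta)$. By Riemann--Roch, $\ch(\beta)=\ch(\alpha)$ is therefore
equivalent to $\beta=\alpha$.

A sheaf $E$ of class $\alpha$ is \emph{Gieseker semistable} if
$\Theta(F)\le0$ for all subsheaves $F\subset E$. It is \emph{Gieseker
stable} if moreover equality holds only for $F=0$ and $F=E$. This is the
usual definition. Torsion freeness is included in it, because
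\begin{equation}\label{torsion}
\Theta(T)=rP_T>0\quad\text{for every nonzero torsion sheaf }T.
\end{equation}
Let $\M_X(S)$ be the set of isomorphism classes of $S$-flat sheaves on
$X\times S$ whose closed fibers are Gieseker semistable of class $\alpha$.
The scheme $M_X(\ch(\alpha),H)$ corepresents the functor $\M_X$
\cite[\S~4.1 and Theorem~4.3.4]{HL}. That is, it receives the universal
natural transformation from $\M_X$ to a scheme.

Let $\gamma\in K(B_\E)$ be nonzero, and let $\eta\colon K(B_\E)\to\R$ be
additive with $\eta(\gamma)=0$. A module $N$ of class $\gamma$ is
\emph{$\eta$-semistable} if $\eta(N')\ge0$ for all submodules $N'$. It is
\emph{$\eta$-stable} if moreover equality holds only for $N'=0$ and $N'=N$.
Let $\M_{B_\E}(S)$ be the set of isomorphism classes of vector bundles on
$S$ with a right $B_\E$-action whose closed fibers are $\eta$-semistable of
class $\gamma$. King's moduli space $M_{B_\E}(\gamma,\eta)$ corepresents
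$\M_{B_\E}$ \cite[Proposition~5.2]{K}.

In both spaces, the stable locus is the open subscheme whose closed points
are given by stable objects.

\subsection{The equivalence in families}\label{families}
We quote two general facts.
\begin{itemize}
\item[(F1)] \cite[Lemma~3.3]{TU} Let $Y$ be projective over a noetherian
affine scheme, and let $\mathcal V$ be a vector bundle on $Y$ with
$\Ext^i(\mathcal V,\mathcal V)=0$ for $i\ne0$. If
$\RHom(\mathcal V,\ \cdot\ )$ kills no nonzero object of $D^-(Y)$, then it
is an equivalence $\D(Y)\cong\D(\End\mathcal V)$.
\item[(F2)] \cite[Lemma~3.31]{Hu} Let $Y\to S$ be flat and $C\in\D(Y)$. If
the derived fiber of $C$ over each closed point of $S$ is a sheaf in degree
$0$, then $C$ is a sheaf flat over $S$.
\end{itemize}

\begin{prop}\label{reduce}
Suppose that, for every $C\in\D(X)$ of class $\alpha$, the object $C$ is a
Gieseker (semi)stable sheaf if and only if $\Phi(C[1])$ is an
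$\eta$-(semi)stable module. Then $E\mapsto\Phi(E[1])$ defines an isomorphism
$M_X(\ch(\alpha),H)\cong M_{B_\E}(-\varphi(\alpha),\eta)$ identifying the
stable loci.
\end{prop}

\begin{proof}
Let $S=\Spec R$, let $\E_S$ be the pullback of $\E$ to $X\times S$, and put
$\Phi_S=\RHom(\E_S,\ \cdot\ )$. Flat base change gives
$\Phi_S(\E_S)=B_\E\otimes R$. Suppose that $C\in D^-(X\times S)$ and
$\Phi_S(C)=0$. Since the $E_i$ generate $\D(X)$, we get
$\mathbf R\Gamma(C(mH))=0$ for all $m$, so $C=0$ by Serre's theorems. By
(F1), $\Phi_S$ is an equivalence $\D(X\times S)\cong\D(B_\E\otimes R)$. As
$X\times S\to S$ is flat, $\Phi_S$ commutes with derived pullback along any
morphism $S'\to S$ of affine schemes. In particular it commutes with taking
derived fibers.

By (F2), $\M_X(S)$ is the set of isomorphism classes of objects of
$\D(X\times S)$ whose derived fibers at closed points are Gieseker
semistable sheaves of class $\alpha$. Applying (F2) with $Y=S$ gives the
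analogous description of $\M_{B_\E}(S)$ inside $\D(B_\E\otimes R)$. By
hypothesis, $\Phi_S(\ \cdot\ [1])$ is thus a bijection
$\M_X(S)\to\M_{B_\E}(S)$, natural in the affine scheme $S$.

Morphisms of schemes glue. Hence giving a natural transformation from either
functor to a scheme is the same as giving it on affine $S$. The two
corepresenting schemes therefore have the same universal property, and so
they are isomorphic. The isomorphism sends the point of $E$ to the point of
$\Phi(E[1])$, so it identifies the stable loci.
\end{proof}

\section{Comparison of the two notions of stability}\label{comparison}
In this section we assume $(*)$. Put
$$\K:=\{C\in\D(X)\mid\Hom^i(\E,C)=0\text{ for all }i\ne1\}.$$
The functor $\Phi(\ \cdot\ [1])$ identifies $\K$ with the abelian category
of $B_\E$-modules. Its short exact sequences are the distinguished triangles
with all three vertices in $\K$.

\subsection{Admissible subsheaves}
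\begin{defn}
A subsheaf $F$ of a sheaf $G$ on $X$ is called admissible if
$$\Ext^2(\E,F)=0\qquad\text{and}\qquad\Hom(\E,G/F)=0.$$
\end{defn}

\begin{lem}\label{improve}
If a subsheaf $F_0\subset G$ is not admissible, then there is an admissible
subsheaf $F\subset G$ with $\Theta(F)>\Theta(F_0)$.
\end{lem}

\begin{proof}
Start with $F=F_0$. As long as there is a nonzero map
$f\colon F\to\E\otimes\omega_X$, replace $F$ by $\ker f$. Each step lowers
the rank, so the process stops. At that point $\Ext^2(\E,F)=0$ by Serre
duality.

Next, as long as there is a nonzero map $g\colon\E\to G/F$, replace $F$ by
the preimage of $\im g$ in $G$. This preserves the vanishing of
$\Ext^2(\E,F)$, because on a surface $\Ext^2(\E,\im g)$ is a quotient of
$\Ext^2(\E,\E)=0$. Since $G$ is noetherian, this process also stops, and
then $F$ is admissible.

At least one step was taken. Each step adds $-\Theta(\im f)$ or
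$\Theta(\im g)$ to $\Theta(F)$, and both are positive by $(*)$.
\end{proof}

In particular, every sheaf has an admissible subsheaf, and a subsheaf which
maximizes $\Theta$ is admissible.

Let $(C,d)$ be a bounded complex of sheaves, and let $F\subset\HH^n(C)$ be a
subsheaf with preimage $\widetilde F\subset\ker d^n$. The \emph{truncation of
$C$ at $F$} is the triangle $C'\to C\to C''\to C'[1]$ defined by
$$C':=(\cdots\to C^{n-2}\to C^{n-1}\to\widetilde F\to0),\qquad C'':=C/C'.$$
The cohomology of $C'$ consists of $\HH^i(C)$ in degrees $i<n$ and $F$ in
degree $n$. That of $C''$ consists of $\HH^n(C)/F$ in degree $n$ and
$\HH^i(C)$ in degrees $i>n$.

\begin{lem}\label{cut}
Let $C\in\K$, and let $F\subset\HH^n(C)$ be admissible. Then the truncation
of $C$ at $F$ is a short exact sequence $0\to C'\to C\to C''\to0$ in $\K$.
Moreover $C'=0$ if $n<0$, and $C''=0$ if $n>0$.
\end{lem}

\begin{proof}
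The spectral sequence
$\Ext^p(\E,\HH^q(\ \cdot\ ))\Rightarrow\Hom^{p+q}(\E,\ \cdot\ )$ is
concentrated in $0\le p\le2$. Admissibility says that the term
$(p,q)=(2,n)$ vanishes for $C'$, and that the term $(0,n)$ vanishes for
$C''$. Hence
\begin{equation}\label{vanish}
\Hom^i(\E,C')=0\ \text{ for }i>n+1,\qquad
\Hom^i(\E,C'')=0\ \text{ for }i<n+1.
\end{equation}
So each connecting map $\Hom^i(\E,C'')\to\Hom^{i+1}(\E,C')$ has zero source
or zero target, and
$$0\to\Hom^i(\E,C')\to\Hom^i(\E,C)\to\Hom^i(\E,C'')\to0$$
is exact for every $i$. Thus $C',C''\in\K$. If $n<0$, then \eqref{vanish}
also gives $\Hom^1(\E,C')=0$, so $\Phi(C')=0$ and $C'=0$. If $n>0$, it gives
$C''=0$ in the same way.
\end{proof}

\begin{cor}\label{signs}
Let $C\in\K$. Then $\HH^i(C)=0$ for $|i|>1$, and
$$\Theta(\HH^{-1}(C))\le0\le\Theta(\HH^1(C)).$$
Each inequality is strict unless the sheaf occurring in it is zero.
\end{cor}

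\begin{proof}
Lemma~\ref{cut} with $n=-1$ shows that $\HH^i(C)=0$ for $i<-1$, and that $0$
is the only admissible subsheaf of $\HH^{-1}(C)$. If $\HH^{-1}(C)\ne0$, then
Lemma~\ref{improve} with $F_0=\HH^{-1}(C)$ gives $0>\Theta(\HH^{-1}(C))$.

Lemma~\ref{cut} with $n=1$ shows that $\HH^i(C)=0$ for $i>1$, and that the
only admissible subsheaf of $\HH^1(C)$ is the whole sheaf. If
$\HH^1(C)\ne0$, then Lemma~\ref{improve} with $F_0=0$ gives
$\Theta(\HH^1(C))>0$.
\end{proof}

\subsection{Semistable objects of $\K$}
Call an object $C\in\K$ of class $\alpha$ \emph{semistable in $\K$} if
$\Theta(C')\le0$ for all its subobjects $C'$ in $\K$. Call it \emph{stable
in $\K$} if moreover equality holds only for $C'=0$ and $C'=C$.

\begin{thm}\label{compare}
An object $C\in\D(X)$ of class $\alpha$ is a Gieseker (semi)stable sheaf if
and only if it belongs to $\K$ and is (semi)stable in $\K$.
\end{thm}

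\begin{proof}
$\Rightarrow$) Let $C$ be a Gieseker semistable sheaf. Its subsheaves $0$
and $C$ maximize $\Theta$, so both are admissible. This says that
$\Hom(\E,C)=\Ext^2(\E,C)=0$, that is, $C\in\K$.

Let $0\to C'\to C\to C''\to0$ be exact in $\K$. Since $\HH^{-2}(C'')=0$, the
long exact sequence of cohomology sheaves gives $\HH^{-1}(C')=0$ and
$$0\to\HH^{-1}(C'')\to\HH^0(C')\to I\to0$$
for a subsheaf $I\subset C$. Therefore
$$\Theta(C')=\Theta(I)+\Theta(\HH^{-1}(C''))+\bigl(-\Theta(\HH^1(C'))\bigr).$$
All three summands are $\le0$, by semistability and Corollary~\ref{signs}.
So $C$ is semistable in $\K$. If $\Theta(C')=0$, then $\Theta(I)=0$ and
$\HH^{-1}(C'')=\HH^1(C')=0$, so $C'\to C$ is the inclusion of $I$. When $C$
is Gieseker stable, this forces $C'=0$ or $C'=C$.

$\Leftarrow$) Let $C$ be semistable in $\K$, and write $\HH^i=\HH^i(C)$. If
$F\subset\HH^0$ is admissible, Lemma~\ref{cut} gives a subobject of $C$ in
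$\K$ of class $[F]-[\HH^{-1}]$. Hence
\begin{equation}\label{key}
\Theta(F)\le\Theta(\HH^{-1}).
\end{equation}
By Lemma~\ref{improve}, this inequality then holds for \emph{every} subsheaf
$F\subset\HH^0$. Taking $F=0$ and using Corollary~\ref{signs}, we get
$\HH^{-1}=0$. Taking $F=\HH^0$ and using $\Theta(C)=0$, we get
$\Theta(\HH^1)=\Theta(\HH^0)\le0$, so $\HH^1=0$ by the same corollary. Thus
$C$ is a sheaf, and \eqref{key} says that it is Gieseker semistable.

A subsheaf $F\subset C$ with $\Theta(F)=0$ now maximizes $\Theta$, so it is
admissible. By Lemma~\ref{cut}, the sequence $0\to F\to C\to C/F\to0$ is
exact in $\K$. When $C$ is stable in $\K$, this forces $F=0$ or $F=C$.
\end{proof}

\subsection{Proof of Theorem~\ref{general}}\label{weight}
For $C\in\K$ we have $-\chi(E_i,C)=\dim\Hom^1(E_i,C)\ge0$. So if $C\in\K$
has class $\alpha$, the classes of its subobjects lie in the finite set
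$$\Sigma:=\{\beta\in K(X)\mid
0\le-\chi(E_i,\beta)\le-\chi(E_i,\alpha)\text{ for all }i\}.$$
Let $\theta\in\alpha^\perp$ be any function such that
\begin{equation}\label{samesign}
\sgn\theta(\beta)=\sgn\Theta(\beta)\in\{-1,0,1\}\quad
\text{for all }\beta\in\Sigma .
\end{equation}
As $\Sigma$ is finite, $\theta^{(m)}$ has this property for all large $m$.
Put $\eta=\theta\circ\varphi^{-1}$. The submodules of $\Phi(C[1])$ are the
modules $\Phi(C'[1])$ for the subobjects $C'$ of $C$ in $\K$, and
$\eta(\Phi(C'[1]))=-\theta(C')$. By \eqref{samesign}, the module
$\Phi(C[1])$ is $\eta$-(semi)stable exactly when $C$ is (semi)stable in
$\K$. Theorem~\ref{compare} now gives the hypothesis of
Proposition~\ref{reduce}, and Theorem~\ref{general} follows.\qed

\section{Proof of Main Theorem~\ref{main}}\label{plane}
Let $X=\PP^2$ and $\ch(\alpha)=(r,sH,e)$ with $0<s\le r$. Put
$\deg\beta=c_1(\beta)\cdot H$. By Riemann--Roch,
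$P_\beta(t)=\rk(\beta)\binom{t+2}{2}+(t+\frac32)\deg\beta+\ch_2(\beta)$.
Hence
\begin{equation}\label{rr}
\Theta=(t+\tfrac32)\lambda+\nu,\qquad\text{where}\quad
\lambda:=r\deg{}-s\rk,\quad \nu:=r\ch_2{}-e\rk .
\end{equation}

\subsection{Verification of condition $(*)$}\label{verify}
Assume $e<\frac12$. From \eqref{rr} and $0<s\le r$ we obtain
$$\Theta(\mo)=-s(t+\tfrac32)-e<0,\qquad
\Theta(\mo(1))=(r-s)(t+\tfrac32)+\tfrac r2-e>0.$$
A nonzero quotient of $\mo(1)$ is either $\mo(1)$ or a torsion sheaf, so it
has $\Theta>0$ by \eqref{torsion}. For a nonzero subsheaf $I\subset\mo$, the
quotient $\mo/I$ is torsion, so
$\Theta(I)=\Theta(\mo)-\Theta(\mo/I)<0$.

A quotient of $\mo(1)^{\oplus a}$ is an iterated extension of quotients of
$\mo(1)$, and a subsheaf of $\mo^{\oplus b}$ is an iterated extension of
subsheaves of $\mo$. Since $\omega_{\PP^2}=\mo(-3)$, condition $(*)$
therefore holds whenever there are maps
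$$\mo(1)^{\oplus a}\twoheadrightarrow\E\hookrightarrow\mo(3)^{\oplus b}.$$
It suffices to find such maps for each summand of $\E$. They clearly exist
for $\mo(1)$, $\mo(2)$ and $\mo(3)$. They then exist for $\Omega^1(3)$ and
$\Omega^1(4)$, because the Koszul complex gives
$$\mo(k-2)^{\oplus3}\twoheadrightarrow\Omega^1(k)
\hookrightarrow\mo(k-1)^{\oplus3}.$$
So $\E_1$, $\E'_1$ and $\E_0$ all satisfy $(*)$. The function
$\theta^{(m)}$ does not depend on the collection. Applying
Theorem~\ref{general} with $m$ large enough for all three collections, we
obtain (i), (ii) and (iii) with the same $\theta=\theta^{(m)}$, together
with the assertion on stable loci.\qed

\subsection{Comparison with Ohkawa's choice of $\theta$}
In \cite[Theorem~5.1]{O}, statement (i) is given for a whole chamber of
weights and without a condition on $e$. We recover this form as well.

The bundle $\E_1$ is a quotient of a sum of copies of $\mo(2)$, and
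$\Theta(\mo(2))$ has leading coefficient $2r-s>0$. So the argument of
\S~\ref{verify}, with $\mo(2)$ in place of $\mo(1)$, proves $(*)$ for $\E_1$
and every $e$.

The functions $\lambda,\nu$ form a basis of $\alpha^\perp$. Let $c>0$ bound
$|\nu|$ on the set $\Sigma$ attached to $\E_1$. Since $\lambda$ takes
integer values, every $\theta$ in the open cone
$$U:=\{a\lambda+b\nu\mid a>cb>0\}$$
satisfies \eqref{samesign}. By \S~\ref{weight}, statement (i) holds for all
$\theta\in U$.

One says that $\theta$ lies on a wall if some $\theta_1$-semistable module
of class $-\varphi_1(\alpha)$ has a submodule $N'$ with $\theta_1(N')=0$
whose class is not proportional to $\varphi_1(\alpha)$. The chambers are the
connected components of the complement of the walls. For a given module,
semistability is a closed condition on $\theta$. Off the walls it is also
open, since there the finitely many nontrivial inequalities defining it are
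strict. Also, off the walls a semistable module is stable exactly when it
has no proper nonzero submodule of proportional class. So the (semi)stable
modules are the same throughout a chamber.

If $\theta\in U$ vanishes on $\beta\in\Sigma$, then
$\lambda(\beta)=\nu(\beta)=0$ by \eqref{samesign}, so $\beta$ is
proportional to $\alpha$. Thus $U$ lies in one chamber, and (i) holds on all
of that chamber. Finally, for a point $x\in\PP^2$ we have
$\lambda(\mo_x)=0$ and $\nu(\mo_x)=r$. So $\theta(\mo_x)>0$ on $U$, and one
edge of $U$ lies on the line $\theta(\mo_x)=0$. When the moduli space is
nonempty, these are the properties defining the chamber
$C^{\PP^2}_{\varphi_1(\alpha)}$ of \cite[\S~5.1]{O}.

\end{document}
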